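\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{observation}{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\move}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\sil}{\Longrightarrow}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\wt}[2]{\lVert #1\rVert_{#2}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Generalized Monomials and the Closure Ordinal of\\
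Weak Bisimilarity on Basic Parallel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak bisimilarity is a greatest fixed point, and its approximation from above may
continue through infinite ordinals. For Basic Parallel Processes (BPP), Hirshfeld and
Jan\v{c}ar conjectured that the approximation is complete at level $\omega\cdot 2$.
Harwood, Moller and Setzer proved the upper bound $\omega^\omega$, and Hofman and Totzke
refuted the conjecture with the lower bound $\omega^2$. The exact level has remained open.

We show that it is $\omega^\omega$. The lower bound holds already for normed BPP with a
single visible action. It also holds if the attacking player may play an entire word in
each round, a setting in which the previous lower bound was $\omega\cdot2$. More
precisely, if weak bisimilarity leaves at most $d$ variables free of relations, then the
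closure ordinal for weak moves is below $\omega^{d+1}$, and for every $d\ge 1$ there is
such a system whose closure ordinal is at least $\omega^d$.

The proofs use monomials with infinite exponents, as does the provenance analysis of
fixed-point logic. There, such monomials provide the limits that make every fixed-point
iteration stop at $\omega$. We construct processes in which one player has these limits
and the other must replace them by finite exponents, and we nest this effect to any depth.
\end{abstract}

\section{Introduction}

Equivalence checking asks whether two processes have the same behaviour. For systems with
internal steps, a standard notion is \emph{weak bisimilarity} $\approx$ \cite{Milner89}.
It is described by a game in which Attacker moves in one of the two processes and Defender
answers in the other one, with the same visible action and any number of silent steps. The
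processes are weakly bisimilar if Defender can answer forever. If Attacker has to count down
from an ordinal $\lambda$ while playing, we obtain the \emph{approximant} $\approx_\lambda$.
The approximants are the stages of the iteration that computes $\approx$ as a greatest fixed
point. The least $\lambda$ with ${\approx_\lambda}={\approx}$ is the \emph{closure ordinal}
of the system, and it measures how deep a well-founded proof of inequivalence may have to be.
If every move has finitely many answers, the closure ordinal is at most $\omega$. Silent
steps give Defender infinitely many answers, and then no bound holds in general.

\head{Basic Parallel Processes.}
A BPP is a commutative context-free grammar with labelled rules, or equivalently a Petri
net in which every transition consumes a single token. Strong bisimilarity on BPP is
decidable \cite{ChristensenHirMol93}. Weak bisimilarity is semidecidable
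\cite{Esparza97}, and approximants have been the main tool in the search for a
complementary procedure for inequivalence \cite{Stribrna98,HofmanTot12}. This led to the
question at which ordinal they converge on the class of all BPP. Hirshfeld and Jan\v{c}ar
conjectured that the answer is $\omega\cdot 2$ (see \cite{HarwoodMolSet06,HofmanTot12}).
Harwood, Moller and Setzer \cite{HarwoodMolSet06} showed that it is at most
$\omega^\omega$. Hofman and Totzke \cite{HofmanTot12} showed that it is at least
$\omega^2$, and at least $\omega\cdot2$ for the faster approximants in which Attacker plays
a word in each round. To our knowledge, none of these bounds has been improved since.

\head{Monomials with infinite exponents.}
Our notion of generalized monomial comes from the work of Dannert, Gr\"adel, Naaf and Tannen
\cite{DannertGraNaaTan19} on semiring provenance for fixed-point logic. They evaluate
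greatest fixed points in \emph{generalized absorptive polynomials}, that is, antichains of
monomials with exponents in $\N\cup\{\infty\}$. These antichains are finite by Dickson's
Lemma. The chain $x,x^2,x^3,\dots$ has the limit $x^\infty$, which satisfies
$x^\infty\cdot x=x^\infty$, and with such limits available all their fixed-point iterations
close at $\omega$.

The states of a BPP are monomials too, and a variable that silently produces copies of $X$
behaves like $X^\infty$. But a BPP can offer this limit to Attacker and withhold it from
Defender, who then has to answer $X^\infty$ by some $X^r$. This costs one limit step in the
approximation. The difficulty is to make such choices depend on each other, so that each
unit of one exponent buys Defender a fresh choice of the exponent below it. In a parallel
process nothing prevents Attacker from working on the highest exponent first. We arrange
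that he loses if he does.

\head{The closure ordinal.}
We prove that the approximants converge on BPP at exactly $\omega^\omega$
(Theorem~\ref{thm:main}). This holds whether Attacker plays single steps, weak moves or
words, and it holds for normed BPP with one visible action. For the approximants with weak
moves we also determine the right exponent. Call a set of variables \emph{free} if no two
distinct monomials over it are weakly bisimilar. If the largest free set has $d$ elements,
then the closure ordinal is below $\omega^{d+1}$ (Sect.~\ref{sec:upper}), and for each
$d\geq 1$ we construct such a system with closure ordinal at least $\omega^d$
(Sect.~\ref{sec:construction}).

\head{Structure of the lower bound.}
The analysis of our systems has two parts. In Sect.~\ref{sec:defender} we read the
exponents of a process as the Cantor normal form of an ordinal, and we show that up to this
ordinal the process cannot be told apart from one with larger exponents. In
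Sect.~\ref{sec:attacker} we assign a generalized monomial to each process and show that it
is an invariant of weak bisimilarity, so that Attacker does win in the end.

\section{Preliminaries: Processes and Approximants}\label{sec:prelim}

A \emph{generalized monomial} over a finite set of variables assigns an exponent from
$\N\cup\{\infty\}$ to each variable \cite{DannertGraNaaTan19}. Multiplication adds
exponents, and $m$ \emph{divides} $m'$ if no exponent of $m$ exceeds the corresponding one
of $m'$. A \emph{monomial} has finite exponents only. We write $1$ for the monomial whose
exponents are all zero.

\begin{definition}
A \emph{BPP} $\Delta$ consists of a finite set of variables, a finite set of
\emph{visible actions}, and a finite set of \emph{rules} $V\step{\ell}\gamma$. Here $V$ is a
variable, $\gamma$ is a monomial, and $\ell$ is a visible action or the \emph{silent action}
$\tau$. A \emph{process} is a monomial. A rule $V\step{\ell}\gamma$ induces the \emph{steps}
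$\alpha V\step{\ell}\alpha\gamma$ for all processes $\alpha$; we say that they are
\emph{performed by} $V$. The BPP is \emph{normed} if every variable can reach $1$.
\end{definition}

A process \emph{contains} its divisors. For a word $w$ of visible actions, the \emph{move}
$\alpha\move{w}\beta$ is a finite sequence of steps whose visible labels spell $w$. For the
empty word we write $\alpha\sil\beta$ or $\alpha\move{\tau}\beta$. An \emph{answer} of
$\beta$ to a step or move from $\alpha$ to $\alpha'$ is a move from $\beta$ to some $\beta'$
with the same visible labels. The answer is \emph{within} a relation $R$ if
$(\alpha',\beta')\in R$.

A symmetric relation $R$ is a \emph{weak bisimulation} if, for all $(\alpha,\beta)\in R$,
every step of $\alpha$ has an answer of $\beta$ within $R$. Then so does every move of
$\alpha$. The largest weak bisimulation is denoted $\approx$. It is a \emph{congruence}, that
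is, an equivalence relation compatible with multiplication. We say that $\alpha$
\emph{absorbs} a variable $V$ if $\alpha V\approx\alpha$. Notice that
$\alpha\sil\beta\sil\alpha$ implies $\alpha\approx\beta$.

\head{Approximants.}
We consider three schemes $s\in\{\sS,\sL,\sW\}$, as in \cite{HofmanTot12}. They differ in the
\emph{challenges} that Attacker may play. An $\sS$-challenge is a single step, an
$\sL$-challenge is a move with at most one visible action, and a $\sW$-challenge is an
arbitrary move.

\begin{definition}
The relation $\approx^s_0$ contains all pairs of processes. We have
$\alpha\approx^s_{\lambda+1}\beta$ if every $s$-challenge of either process has an answer of
the other one within $\approx^s_\lambda$. At limit ordinals we take intersections. The
\emph{closure ordinal} $\cl_s(\Delta)$ is the least $\lambda$ with
${\approx^s_\lambda}={\approx}$.
\end{definition}

By induction, the approximants decrease with $\lambda$ and satisfy
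${\approx}\subseteq{\approx^\sW_\lambda}\subseteq{\approx^\sL_\lambda}\subseteq{\approx^\sS_\lambda}$.
If ${\approx^s_\lambda}={\approx^s_{\lambda+1}}$, then this relation is a weak bisimulation.
Hence the approximants decrease strictly until they reach $\approx$. The three schemes differ
by at most a factor of $\omega$.

\begin{proposition}\label{prop:schemes}
For every BPP $\Delta$, we have
$\cl_\sW(\Delta)\le\cl_\sL(\Delta)\le\cl_\sS(\Delta)\le\omega\cdot\cl_\sW(\Delta)$.
\end{proposition}

\begin{proof}
The first two inequalities follow from the inclusions above. For the last one we show
${\approx^\sS_{\omega\cdot\lambda}}\subseteq{\approx^\sW_\lambda}$ by induction on $\lambda$.
Only the successor case needs an argument. Let
$\alpha\approx^\sS_{\omega\cdot\lambda+\omega}\beta$ and consider a move of $\alpha$ that
consists of $r$ steps. Since $\alpha\approx^\sS_{\omega\cdot\lambda+r}\beta$, answering these
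steps one by one gives an answer within $\approx^\sS_{\omega\cdot\lambda}$, and thus within
$\approx^\sW_\lambda$.
\end{proof}

\begin{lemma}\label{lem:congruence}
Each approximant $\approx^\sL_\lambda$ is a congruence.
\end{lemma}

\begin{proof}
We use induction on $\lambda$; again only successors need attention. Transitivity is
inherited because an answer to an $\sL$-challenge is itself an $\sL$-challenge. Let
$\alpha\approx^\sL_{\lambda+1}\beta$. An $\sL$-challenge of $\alpha\gamma$ splits into an
$\sL$-challenge from $\alpha$ to some $\alpha'$ and one from $\gamma$ to some $\gamma'$. Let
$\beta$ answer the first part by $\beta'\approx^\sL_\lambda\alpha'$, and repeat the second
part. Then $\alpha'\gamma'\approx^\sL_\lambda\beta'\gamma'$ by the induction hypothesis.
\end{proof}

\section{Antichains of Monomials and Upper Bounds}\label{sec:upper}

The upper bound $\omega^\omega$ is due to \cite{HarwoodMolSet06}. We include a short proof
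because it gives a finer bound, which our construction will match.

\begin{definition}
A set $D$ of variables is \emph{free} if no two distinct monomials over $D$ are weakly
bisimilar. The \emph{dimension} of a BPP is the largest size of a free set.
\end{definition}

We use a standard consequence of Carruth's theorem on natural sums \cite{Carruth42}: a
well-ordered set that is the union of $r<\omega$ subsets of order type at most $\omega^d$ has
order type at most $\omega^d\cdot r$. The next lemma is a special case of a theorem of de
Jongh and Parikh \cite{deJonghPar77}.

\begin{lemma}\label{lem:ordertype}
Let $M$ be a set of monomials over $d$ variables, well-ordered in such a way that no element
divides an earlier one. Then $M$ has order type at most $\omega^d$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. Let $d>0$ and $\alpha\in M$. Every element before $\alpha$ has a
smaller exponent than $\alpha$ at some variable. These elements are therefore covered by
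finitely many subsets of $M$, in each of which one exponent is fixed. By induction, each of
the subsets has type at most $\omega^{d-1}$. So every proper initial segment of $M$ has type
below $\omega^d$.
\end{proof}

Fix a lexicographic order on processes. It is a well-order and is compatible with
multiplication. For a congruence $\equiv$, let $\Red(\equiv)$ be the set of processes that
are not least in their class. This set is closed under multiples. By Dickson's Lemma it
consists of the multiples of a finite antichain, which is an absorptive polynomial with
finite exponents in the terminology of \cite{DannertGraNaaTan19}. The approximants thus give
rise to a descending chain of such polynomials.

\begin{theorem}\label{thm:upper}
Let $\Delta$ have $n$ variables and dimension $d$. Then $\cl_\sL(\Delta)\le\omega^n$ and
$\cl_\sL(\Delta)<\omega^{d+1}$.
\end{theorem}

\begin{proof}
Write $\approx_\lambda$ for $\approx^\sL_\lambda$. For each $\lambda<\cl_\sL(\Delta)$, some
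class of $\approx_\lambda$ splits into several classes of $\approx_{\lambda+1}$. We can
therefore choose
$\alpha_\lambda\in\Red(\approx_\lambda)\setminus\Red(\approx_{\lambda+1})$. If
$\kappa<\lambda$, then $\alpha_\lambda\in\Red(\approx_{\kappa+1})$ and
$\alpha_\kappa\notin\Red(\approx_{\kappa+1})$, so $\alpha_\lambda$ does not divide
$\alpha_\kappa$. Lemma~\ref{lem:ordertype}, applied to the $\alpha_\lambda$ ordered by their
indices, gives the first bound.

For the second bound, notice that no $\alpha_\lambda$ lies in $\Red(\approx)$. Let $b\geq 1$
bound all exponents in the antichain that generates $\Red(\approx)$. For
$\alpha\notin\Red(\approx)$, let $\widehat\alpha$ be the generalized monomial obtained by
replacing every exponent that is at least $b$ by $\infty$. No element of the antichain
divides $\widehat\alpha$, since it would then divide $\alpha$. Hence all monomials over the
variables with infinite exponent in $\widehat\alpha$ are least in their $\approx$-classes.
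These variables form a free set, so there are at most $d$ of them. It follows that the
$\alpha_\lambda$ with a given value of $\widehat{\alpha_\lambda}$ differ in at most $d$
variables, and they form a set of type at most $\omega^d$ by Lemma~\ref{lem:ordertype}. As
there are only finitely many values $\widehat\alpha$, we obtain
$\cl_\sL(\Delta)\le\omega^d\cdot r$ for some $r<\omega$.
\end{proof}

\section{Processes with Nested Limits}\label{sec:construction}

\begin{definition}\label{def:delta}
For $k\ge0$, the BPP $\Delta_k$ has \emph{counters} $X_0,\dots,X_k$, \emph{flags} $A_i,B_i$
for $1\le i\le k$, and \emph{generators} $U_i,Q_i$ for $0\le i<k$. Its visible actions are
$e$, $q$, and $a_i,b_i$ for $1\le i\le k$. The rules for counters and generators are
\begin{align*}
&X_0\step{\tau}1, && X_0\step{e}1,\\
&X_i\step{\tau}A_iU_{i-1}, && X_i\step{\tau}B_iU_{i-1} && && (1\le i\le k),\\
&U_i\step{\tau}1, && U_i\step{\tau}U_iX_i && && (0\le i<k),\\
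&Q_i\step{\tau}1, && Q_i\step{\tau}Q_iX_i, && Q_i\step{q}Q_i && (0\le i<k).
\end{align*}
For $1\le i\le k$ and $\ell\in\{a_i,b_i\}$, the rules for flags are
\begin{align*}
&A_i\step{\tau}1, && A_i\step{\ell}A_iQ_{i-1}, && A_i\step{a_i}A_iU_{i-1},\\
&B_i\step{\tau}1, && B_i\step{\ell}B_iQ_{i-1}, && B_i\step{b_i}B_iU_{i-1}.
\end{align*}
\end{definition}

Every variable $V$ satisfies $V\sil1$. So any part of a process can be \emph{removed}
silently, and $\Delta_k$ is normed. Both $U_i$ and $Q_i$ produce arbitrarily many copies of
$X_i$. However, $Q_i$ can be recognized by the action $q$, and no silent step introduces it.
The rules are symmetric under exchanging $A_i$ with $B_i$ and $a_i$ with $b_i$.

\begin{example}
We describe informally how the levels arise. To separate $A_1$ from $B_1$, Attacker plays
$A_1\move{a_1}U_0$. Defender can only produce $Q_0$, and he must remove it in the same move
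because $U_0$ cannot perform $q$. So he settles for some $X_0^r$, which Attacker exhausts by
playing $e$. The flags $A_1$ and $B_1$ thus agree on all finite levels without being
bisimilar.

As long as these flags cannot be separated, the two rules for $X_1$ look alike. Then $X_1$
behaves like $A_1U_0$ and seems to absorb $X_0$. Now play the same game from $X_1A_1$ and
$X_1B_1$. When $X_0^r$ is exhausted, Defender does not lose. He is left with the pair
$X_1X_0$ and $X_1$, which lasts for another $\omega$ levels. Attacker cannot speed this up by
first using the common factor $X_1$: it releases a flag, and with his own copy of $X_1$
Defender can then make the sets of flags on both sides equal. In this way each copy of $X_1$
is worth $\omega$ levels. The flags $A_2$ and $B_2$ let Defender choose the number of these
copies, so they agree up to $\omega^2$.
\end{example}

We first record the absorptions that hold exactly.

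\begin{lemma}\label{lem:absorb}
In $\Delta_k$, the following hold.
\begin{enumerate}
\item $V^2\approx V$ for every flag or generator $V$.
\item $U_j$ absorbs all variables $X_i$, $A_i$, $B_i$ and $U_i$ with $i\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the pairs $(\alpha V^2,\alpha V)$, their converses, and the identity. A
step of $\alpha V$ is answered by first removing one $V$. From $\alpha V^2$, the step
$V\step\tau1$ is answered by not moving. Every other step is performed in $\alpha$ or uses a
rule $V\step\ell V\gamma$, and it is answered by the same rule.

For (2), the variable $U_j$ itself is covered by (1). Each of the other variables $V$ is
silently reachable from $X_j$, by induction on $j$. Hence $U_j\sil U_jV\sil U_j$.
\end{proof}

\begin{observation}
Let $0\le i\le k$ and let $\alpha\step\ell\alpha'$ be a step that is not performed by $X_i$.
Then $\alpha'$ has at least as many copies of $X_j$ as $\alpha$ for every $j\ge i$, or
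$\alpha'$ contains some $U_j$ with $j\ge i$.
\end{observation}

Indeed, a counter disappears only by performing a step, and every step of $X_j$ with $j>i$
releases $U_{j-1}$.

\section{Absorption up to an Ordinal}\label{sec:defender}

To describe Defender's strategy, it is convenient to use approximants in which silent steps
cost nothing. Up-to techniques for weak bisimulation also treat silent and visible
challenges separately \cite{Pous07}.

\begin{definition}
We define relations $\sim_\lambda$ by recursion on $\lambda$. A symmetric relation $R$ is a
\emph{$\lambda$-bisimulation} if, for all $(\alpha,\beta)\in R$,
\begin{enumerate}
\item every silent step of $\alpha$ has an answer of $\beta$ within $R$, and
\item for each $\kappa<\lambda$, every visible step of $\alpha$ has an answer of $\beta$
within $\sim_\kappa$.
\end{enumerate}
The union of all $\lambda$-bisimulations is again one, and we denote it by $\sim_\lambda$.
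\end{definition}

\begin{lemma}\label{lem:sim}
In every BPP, the following hold.
\begin{enumerate}
\item ${\approx}\subseteq{\sim_\lambda}\subseteq{\sim_\kappa}$ for $\kappa\le\lambda$.
\item If $\alpha\sim_\lambda\beta$, then silent moves of $\alpha$ have answers within
$\sim_\lambda$, and moves with one visible action have answers within $\sim_\kappa$, for each
$\kappa<\lambda$.
\item $\sim_\lambda$ is a congruence.
\item ${\sim_\lambda}\subseteq{\approx^\sL_\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), every $\lambda$-bisimulation is a $\kappa$-bisimulation, and $\approx$ is a
$\lambda$-bisimulation by induction on $\lambda$. For (2), answer the move step by step. The
pair stays in $\sim_\lambda$ until the visible step and in $\sim_\kappa$ afterwards. For (3),
assume that $\sim_\kappa$ is a congruence for all $\kappa<\lambda$. By (1) and (2), both
${\sim_\lambda}\circ{\sim_\lambda}$ and
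$\{(\alpha\gamma,\beta\gamma)\mid\alpha\sim_\lambda\beta\}$ are then $\lambda$-bisimulations.
Statement (4) follows from (1) and (2) by induction on $\lambda$.
\end{proof}

For a process $\alpha$ of $\Delta_k$ with $n_j$ copies of $X_j$, and for $0\le i\le k$, we put
\[
\wt\alpha i=\omega^k\cdot n_k+\omega^{k-1}\cdot n_{k-1}+\dots+\omega^i\cdot n_i .
\]
This ordinal is monotone in each $n_j$, and $\wt{\alpha X_i}i=\wt\alpha i+\omega^i$.

\begin{proposition}\label{prop:defender}
For every ordinal $\lambda$ and every process $\alpha$ of $\Delta_k$, the following hold.
\begin{enumerate}
\item If $1\le i\le k$ and $\lambda\le\wt{\alpha X_i}i$, then
$\alpha A_i\sim_\lambda\alpha B_i$.
\item If $1\le i\le k$ and $\lambda\le\wt{\alpha X_i}i$, then
$\alpha X_i\sim_\lambda\alpha A_iU_{i-1}$.
\item If $0\le i\le k$ and $\lambda\le\wt\alpha i$, then $\alpha X_i\sim_\lambda\alpha$.
\item If $0\le i<k$ and $\lambda\le\wt\alpha i$, then $\alpha U_i\sim_\lambda\alpha$.
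\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\lambda$, and for fixed $\lambda$ we prove the four statements in order.
Whenever we list a set of pairs, we show that these pairs, their converses and $\sim_\lambda$
together form a $\lambda$-bisimulation. Only the listed pairs need to be checked. For a
visible challenge, $\kappa<\lambda$ denotes the level at which it has to be answered.

\head{Statement (1).}
We list the pairs $(\alpha A_i,\alpha B_i)$ with $\lambda\le\wt{\alpha X_i}i$. By symmetry, it
suffices to consider the steps of $\alpha A_i$.
\begin{itemize}
\item The step $A_i\step\tau1$ is answered by $B_i\step\tau1$, which makes both sides equal.

\item A step $A_i\step\ell A_iQ_{i-1}$ is answered by $B_i\step\ell B_iQ_{i-1}$. The resulting
pair is in $\sim_\kappa$ by the induction hypothesis.

\item Consider the step $A_i\step{a_i}A_iU_{i-1}$. Since $\kappa<\wt\alpha i+\omega^i$, there
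is an $r<\omega$ with
$\kappa\le\wt\alpha i+\omega^{i-1}\cdot r\le\wt{\alpha X_{i-1}^r}{i-1}$. We answer by
$B_i\step{a_i}B_iQ_{i-1}\sil B_iX_{i-1}^r$. Statement (4) for $\kappa$,
Lemma~\ref{lem:absorb}, and statement (1) for $\kappa$ give
\[
\alpha B_iX_{i-1}^r\;\sim_\kappa\;\alpha B_iX_{i-1}^rU_{i-1}\;\approx\;\alpha B_iU_{i-1}
\;\sim_\kappa\;\alpha A_iU_{i-1}.
\]

\item Suppose that $\alpha=\alpha_0X_i$ and that the step is performed by $X_i$. It leads to
$\alpha_0U_{i-1}A_iB_i$ or to $\alpha_0U_{i-1}A_i^2\approx\alpha_0U_{i-1}A_i$. From
$\alpha B_i$ we reach the first process by the rule $X_i\step\tau A_iU_{i-1}$. If we also
remove $B_i$, we reach $\alpha_0U_{i-1}A_i$.

\item Any other step $\alpha\step\ell\alpha'$ is answered by the same step. By the
Observation, there are two possibilities. If $\alpha'$ contains some $U_j$ with $j\ge i$, then
both sides are bisimilar to $\alpha'$ by Lemma~\ref{lem:absorb}. Otherwise the new pair is
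again listed. This suffices if $\ell=\tau$. If $\ell$ is visible, then the pair is in
$\sim_\kappa$ by the induction hypothesis.
\end{itemize}

\head{Statement (2).}
We list the pairs $(\alpha X_i,\alpha A_iU_{i-1})$ with $\lambda\le\wt{\alpha X_i}i$. The left
process reaches the right one silently, so it can reproduce each step of the right one. A
step of the left process performed by $X_i$ leads to $\alpha A_iU_{i-1}$ or to
$\alpha B_iU_{i-1}$. We answer it by not moving, which is within $\sim_\lambda$ by (1). Any
other step $\alpha\step\ell\alpha'$ is answered by the same step, exactly as in the last case
above.

\head{Statement (3).}
Since $\sim_0$ contains all pairs, we may assume $\lambda>0$. Then $\alpha$ contains a counter
$X_j$ with $j\ge i$. Take the least such $j$ and write $\alpha=\alpha_0X_j$, so that
$\wt{\alpha_0X_j}j=\wt\alpha i\ge\lambda$. If $j\ge1$, then (2) gives
$\alpha\sim_\lambda\alpha_0A_jU_{j-1}$. For $j>i$, the latter process absorbs $X_i$ and we are
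done. For $j=i\ge1$, we apply (2) once more and obtain
\[
\alpha X_i\;\sim_\lambda\;\alpha A_iU_{i-1}\;\sim_\lambda\;\alpha_0A_i^2U_{i-1}^2
\;\approx\;\alpha_0A_iU_{i-1}\;\sim_\lambda\;\alpha .
\]

For the remaining case $j=i=0$, we list the pairs $(\alpha X_0,\alpha)$ in which
$\alpha=\alpha_0X_0$ contains $X_0$ and $\lambda\le\wt\alpha0$. Again, the left process can
reproduce each step of the right one. The step $\alpha X_0\step\tau\alpha$ is answered by not
moving. The step $\alpha X_0\step e\alpha$ is answered by $\alpha\step e\alpha_0$. Here
$\kappa<\lambda\le\wt{\alpha_0}0+1$, so $\alpha\sim_\kappa\alpha_0$ by statement (3) for
$\kappa$. Steps not performed by $X_0$ are answered by the same step, as before.

\head{Statement (4).}
We list the pairs $(\alpha U_i,\beta)$ for which there is an $r<\omega$ with
\[
\beta\sim_\lambda\alpha X_i^r\qquad\text{and}\qquad\lambda\le\wt{\alpha X_i^r}i .
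\]
The statement is the case $r=0$ and $\beta=\alpha$. By (3), a listed pair also satisfies
$\beta\sim_\lambda\alpha X_i^{r+1}$. Since $\alpha U_i\sil\alpha X_i^r$, a step of $\beta$ is
answered by moving to $\alpha X_i^r$ and continuing with the answer of that process. It
remains to consider the steps of $\alpha U_i$.
\begin{itemize}
\item The step $U_i\step\tau1$ leads to $\alpha$. As $\alpha X_i^r\sil\alpha$, the process
$\beta$ has an answer within $\sim_\lambda$.

\item The step $U_i\step\tau U_iX_i$ is answered by not moving. The pair
$(\alpha X_iU_i,\beta)$ is listed, with the same $r$.

\item Consider a step $\alpha\step\ell\alpha'$. Let $\beta'$ be an answer of $\beta$ to
$\alpha X_i^{r+1}\step\ell\alpha'X_i^{r+1}$, within $\sim_\lambda$ if $\ell=\tau$ and within
$\sim_\kappa$ otherwise. If $\alpha'$ contains some $U_j$ with $j\ge i$, then
$\alpha'U_i\approx\alpha'\approx\alpha'X_i^{r+1}$ and we are done. Otherwise the step has
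removed at most one $X_i$ and no higher counter, so $\lambda\le\wt{\alpha'X_i^{r+1}}i$. For
$\ell=\tau$, the pair $(\alpha'U_i,\beta')$ is thus listed. For visible $\ell$, statement (4)
for $\kappa$ gives
$\beta'\sim_\kappa\alpha'X_i^{r+1}\sim_\kappa\alpha'X_i^{r+1}U_i\approx\alpha'U_i$.\qedhere
\end{itemize}
\end{proof}

\section{Generalized Monomials as Invariants}\label{sec:attacker}

We now show that the approximate absorptions of counters eventually fail. For this we map
processes to generalized monomials over $x_0,\dots,x_k$, treating generators as infinite
powers.

\begin{definition}
Let $\mu$ be the multiplicative map on processes of $\Delta_k$ given by
\[
\mu(X_i)=x_i,\qquad \mu(U_i)=\mu(Q_i)=x_0^\infty\cdots x_i^\infty,\qquad
\mu(A_i)=\mu(B_i)=1 .
\]
We write $\mu_i(\alpha)$ for the restriction of $\mu(\alpha)$ to $x_i,\dots,x_k$.
\end{definition}

The infinite exponents of $\mu(\alpha)$ form an initial segment of $x_0,x_1,\dots$, and the
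exponent of $x_k$ is finite. A finite exponent of $x_j$ is the number of copies of $X_j$ in
$\alpha$. In this section we compare generalized monomials \emph{lexicographically}, with
$x_k$ as the most significant variable. This is a well-order.

\begin{lemma}\label{lem:descent}
Let $0\le i\le k$ and let $\alpha\step\ell\alpha'$, where $\ell\in\{\tau,e\}$, or $i\ge1$ and
$\ell\in\{a_i,b_i\}$. Then $\mu_i(\alpha')\le\mu_i(\alpha)$. The inequality is strict if the
step is performed by a counter $X_j$ such that $j\ge i$ and $x_j$ has a finite exponent in
$\mu(\alpha)$.
\end{lemma}

\begin{proof}
Consider a step of $X_j$. If the exponent of $x_j$ is infinite, then so are all exponents of
$x_0,\dots,x_j$, and $\mu$ does not change. Otherwise the step lowers the exponent of $x_j$ by
one and leaves those of $x_{j+1},\dots,x_k$ unchanged. Silent steps of flags and generators
increase no exponent. Steps labelled $a_i$ or $b_i$ only add $U_{i-1}$ or $Q_{i-1}$, which does
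not affect $\mu_i$.
\end{proof}

\begin{theorem}[Invariance]\label{thm:invariance}
In $\Delta_k$, if $\alpha\approx\beta$, then $\mu(\alpha)=\mu(\beta)$.
\end{theorem}

\begin{proof}
Assume otherwise. Let $m$ be the least generalized monomial for which there are
$\alpha\approx\beta$ with $\mu(\beta)=m<\mu(\alpha)$. By the choice of $m$,
\begin{equation}\label{eq:minimal}
\gamma\approx\gamma'\ \text{ and }\ \mu(\gamma)<m\qquad\text{imply}\qquad
\mu(\gamma)=\mu(\gamma').
\end{equation}
Let $i$ be the least index such that $x_i$ has a finite exponent in $m$. Let
$c=X_i^{n_i}\cdots X_k^{n_k}$, where $n_j$ is the exponent of $x_j$ in $m$. Then $m=\mu(c)$ if
$i=0$, and $m=\mu(cU_{i-1})>\mu(c)$ if $i\ge1$. In both cases, $\mu(cX_i)>m$.

\begin{claim}
We may assume that $\alpha=cX_i$.
\end{claim}

Let $j$ be the largest index at which $\mu(\alpha)$ and $m$ differ. Then $j\ge i$, because the
exponents of $m$ below $i$ are infinite. The process $\alpha$ has exactly $n_l$ copies of $X_l$
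for each $l>j$. It also contains either $X_j^{n_j+1}$ or one of the generators $U_j,Q_j$. Hence
\[
\alpha\sil X_j^{n_j+1}X_{j+1}^{n_{j+1}}\cdots X_k^{n_k}.
\]
If $j=i$, this process is $cX_i$. If $j>i$, we turn one copy of $X_j$ into $U_{j-1}$, which can
silently produce any product of $X_0,\dots,X_{j-1}$, and we again reach $cX_i$. Let
$\beta\sil\beta'\approx cX_i$ be an answer. We have $\mu(\beta')\le m$ by
Lemma~\ref{lem:descent}, and then $\mu(\beta')=m$ by \eqref{eq:minimal}. Replacing
$(\alpha,\beta)$ by $(cX_i,\beta')$ proves the claim.

\medskip
Suppose first that $i=0$, so that all exponents of $m$ are finite. Let
$\beta\move e\beta'\approx c$ be an answer to $cX_0\step ec$. By Lemma~\ref{lem:descent},
$\mu$ does not increase along this answer. It cannot be constant, because it would then
decrease strictly at the step labelled $e$. So $\mu(\beta')<m=\mu(c)$, which contradicts
\eqref{eq:minimal}. From now on, let $i\ge1$.

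\begin{claim}
Let $\gamma\approx\gamma'$ with $\mu(\gamma)=\mu(\gamma')=\mu(c)$. If $\gamma$ contains $A_i$,
then so does $\gamma'$. The same holds for $B_i$.
\end{claim}

By symmetry we consider $A_i$ only. Assume that $\gamma'$ does not contain $A_i$. It contains
no generator either, since all exponents of $\mu(c)$ are finite. Let
$\gamma'\move{a_i}\delta$ be an answer to $\gamma\move{a_i}cU_{i-1}$ with
$\delta\approx cU_{i-1}$. As $\mu(cU_{i-1})=m$, property \eqref{eq:minimal} gives
$\mu(\delta)\ge m$, and hence $\mu_i(\delta)\ge\mu_i(c)$. By Lemma~\ref{lem:descent}, $\mu_i$
is thus constantly equal to $\mu_i(c)$ along the answer, and no step of the answer is performed
by $X_i$.

Only $X_i$ can introduce $A_i$, so $A_i$ never occurs in the answer. The generator $U_{i-1}$
can only be introduced by $X_i$, by $A_i$, or by a step labelled $b_i$, so it never occurs
either. On the other hand, $\mu(\delta)\ge m$ and $\mu_i(\delta)=\mu_i(c)$ imply that $x_{i-1}$
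has an infinite exponent in $\mu(\delta)$, while $x_i$ has a finite one. Hence $\delta$
contains $Q_{i-1}$ and can perform $q$. But $cU_{i-1}$ has no move labelled $q$, since no
silent step introduces any $Q_j$. This contradicts $\delta\approx cU_{i-1}$ and proves the
claim.

\medskip
We now use the two rules for $X_i$. Let $\beta\sil\beta'\approx cA_i$ be an answer to
$cX_i\sil cA_i$. Since $\mu(cA_i)=\mu(c)<m$, we have $\mu(\beta')=\mu(c)$ by
\eqref{eq:minimal}, and $\beta'$ contains $A_i$ by Claim~2. Moreover,
$\mu_i(\beta)=\mu_i(c)=\mu_i(\beta')$. By Lemma~\ref{lem:descent}, no step of this answer is
performed by $X_i$, so $\beta$ already contains $A_i$. In the same way, $\beta$ contains $B_i$.
Therefore
\[
\beta\sil cA_iB_i .
\]
Let $cX_i\sil\delta\approx cA_iB_i$ be an answer to this move. By \eqref{eq:minimal} we have
$\mu(\delta)=\mu(c)$, and by Claim~2 the process $\delta$ contains both $A_i$ and $B_i$. So at
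least two steps of the answer are performed by $X_i$. However, $\mu_i(cX_i)$ is the immediate
successor of $\mu_i(c)$, so $\mu_i$ takes only these two values along the answer. Both have
finite exponents. By Lemma~\ref{lem:descent}, at most one step is then performed by $X_i$. This
is the final contradiction.
\end{proof}

\section{The Closure Ordinal}\label{sec:main}

Combining the last two sections, we see that $\Delta_k$ attains the exponent in
Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
The BPP $\Delta_k$ has $5k+1$ variables and dimension $k+1$. For every $r<\omega$,
\[
X_k^r\;\approx^\sL_{\omega^k\cdot r}\;X_k^{r+1}\qquad\text{and}\qquad
X_k^r\not\approx X_k^{r+1}.
\]
Consequently, $\omega^{k+1}\le\cl_\sL(\Delta_k)<\omega^{k+2}$.
\end{theorem}

\begin{proof}
The counters form a free set by Theorem~\ref{thm:invariance}, and by Lemma~\ref{lem:absorb} no
free set contains a flag or a generator. So the dimension is $k+1$. The approximate equivalence
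follows from Proposition~\ref{prop:defender}(3) and Lemma~\ref{lem:sim}(4), and the
inequivalence from Theorem~\ref{thm:invariance}. Hence $\cl_\sL(\Delta_k)>\omega^k\cdot r$ for
all $r$. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\head{One visible action.}
The number of actions of $\Delta_k$ grows with $k$, but this is inessential. Enumerate the
visible actions as $\ell_1,\dots,\ell_p$. We obtain a BPP $\Delta_k'$ with a single visible
action $a$ as follows. Add a variable $K$ with the rule $K\step a1$, keep all silent rules, and
replace each rule $V\step{\ell_j}\gamma$ by $V\step a\gamma K^j$. This BPP is normed and has
$5k+2$ variables.

\begin{lemma}\label{lem:unary}
Let $\alpha,\beta$ be processes of $\Delta_k$ and let $n<\omega$.
\begin{enumerate}
\item If $\alpha\approx^\sL_\lambda\beta$ in $\Delta_k$, then
$\alpha K^n\approx^\sL_\lambda\beta K^n$ in $\Delta'_k$.
\item If $\alpha K^n\approx\beta K^n$ in $\Delta'_k$, then $\alpha\approx\beta$ in $\Delta_k$.
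\end{enumerate}
\end{lemma}

\begin{proof}
The $\sL$-challenges of $\alpha K^n$ are of three kinds:
\begin{itemize}
\item $\alpha K^n\sil\alpha'K^n$, where $\alpha\sil\alpha'$ in $\Delta_k$;
\item $\alpha K^n\move a\alpha'K^{n-1}$, where $n\geq1$ and $\alpha\sil\alpha'$ in $\Delta_k$;
\item $\alpha K^n\move a\alpha'K^{n+j}$, where $\alpha\move{\ell_j}\alpha'$ in $\Delta_k$.
\end{itemize}
Statement (1) follows by induction on $\lambda$, by answering the underlying move of $\alpha$
in $\Delta_k$.

For (2), call a process \emph{dead} if it has no move labelled $a$. A dead process does not
contain $K$, each visible step removes at most one $K$, and silent steps remove none. Since
also $\alpha K^n\sil K^n\move{a^n}1$, the exponent $n$ is the least number of visible steps
needed to reach a dead process from $\alpha K^n$. Weakly bisimilar processes therefore have the
same exponent of $K$. So an answer within $\approx$ to a challenge of the first or third kind
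is of the same kind, with the same $j$. It follows that the pairs $(\alpha,\beta)$ with
$\alpha K^n\approx\beta K^n$ for some $n$ form a weak bisimulation in $\Delta_k$.
\end{proof}

\begin{theorem}\label{thm:main}
For each $s\in\{\sS,\sL,\sW\}$, the least ordinal $\lambda$ such that
${\approx^s_\lambda}={\approx}$ in every BPP is $\omega^\omega$. The same holds for the class
of normed BPP with one visible action. More precisely, every BPP $\Delta$ with $n$ variables
satisfies $\cl_s(\Delta)\le\omega^{n+1}$, and $\cl_s(\Delta_k')\ge\omega^k$ for all $k$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:schemes}. By
Lemma~\ref{lem:unary}, the two displayed statements of Theorem~\ref{thm:lower} also hold in
$\Delta'_k$, so $\cl_\sL(\Delta'_k)\ge\omega^{k+1}$. Proposition~\ref{prop:schemes} gives
$\omega\cdot\cl_\sW(\Delta'_k)\ge\cl_\sS(\Delta'_k)\ge\omega^{k+1}$, and thus
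$\cl_\sW(\Delta'_k)\ge\omega^k$.
\end{proof}

The theorem extends at once to every scheme whose approximants lie between
$\approx^\sW_\lambda$ and $\approx^\sS_\lambda$. An example is the scheme in which Attacker
plays a word and Defender may answer with any permutation of it.

\section{Related Work}

The closest earlier results are the two bounds mentioned in the introduction. Harwood, Moller
and Setzer \cite{HarwoodMolSet06} derive the upper bound $\omega^\omega$ from an ordinal
analysis of Dickson's Lemma. Our Sect.~\ref{sec:upper} rests on the same principle, combined
with the classical device of representing a congruence by lexicographically least elements;
only the bound in terms of the dimension goes further. Hofman and Totzke \cite{HofmanTot12}
compare several approximation schemes, use them to decide weak bisimilarity on subclasses, and
prove the lower bounds $\omega^2$ and $\omega\cdot2$. Letting Defender replace an unbounded
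supply by a large finite one is the usual source of limit ordinals in such examples. The new
ingredient here is the counter with two silent alternatives, which allows these choices to be
nested. Its analysis uses the familiar principle of \emph{Defender's forcing}
\cite{JancarSrb08}, by which an unwanted move of Attacker lets Defender equalize the two
processes.

St\v{r}\'ibrn\'a \cite{Stribrna98} studied approximants for BPP and for their sequential
counterpart, Basic Process Algebra. In the sequential case the stack fixes the order in which
variables are used, and closure ordinals cofinal in $\omega^\omega$ were already known there.
Weak bisimilarity is decidable for totally normed BPP \cite{Hirshfeld96}, in which no variable
can vanish silently. Our systems lie at the opposite extreme, as every variable of $\Delta_k$
can do so. Czerwi\'nski, Hofman and Lasota \cite{CzerwinskiHofLas11} show that in a normed BPP,
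Defender can always keep to answers of linearly bounded size. This concerns his strategy from
bisimilar pairs. It is compatible with our result, which concerns how long he can survive from
pairs that are not bisimilar.

From Dannert, Gr\"adel, Naaf and Tannen \cite{DannertGraNaaTan19} we take the notion of a generalized monomial. They also describe
greatest fixed-point iterations by finite antichains of monomials, and use infinite
exponents for their limits. That paper does not consider process equivalences. Its bound
$\omega$ on closure ordinals comes from a continuity theorem for generalized absorptive
polynomials, and Theorem~\ref{thm:lower} shows how far the bisimulation operator is from having
a similar property.

\section{Conclusion and Outlook}

We have shown that the approximants of weak bisimilarity on BPP converge at exactly
$\omega^\omega$, so the upper bound of \cite{HarwoodMolSet06} is optimal. Restricting to normed
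systems with one visible action does not lower this ordinal, and neither does allowing Attacker
to play words. For weak moves, a system of dimension $d$ has closure ordinal below
$\omega^{d+1}$, and $\omega^d$ is reached in every positive dimension.

In terms of the number $n$ of variables, our bounds leave the largest possible exponent between
roughly $n/5$ and $n$, and we have not determined the right constant. It would also be
interesting to know which closure ordinals occur for branching bisimilarity. Our construction
does not transfer directly, because in Proposition~\ref{prop:defender}(1) Defender removes a
flag after he has matched a step.

\begin{thebibliography}{10}

\bibitem{Carruth42}
P.~W. Carruth.
\newblock Arithmetic of ordinals with applications to the theory of ordered Abelian groups.
\newblock {\em Bulletin of the American Mathematical Society}, 48:262--271, 1942.

\bibitem{ChristensenHirMol93}
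S.~Christensen, Y.~Hirshfeld, and F.~Moller.
\newblock Bisimulation equivalence is decidable for basic parallel processes.
\newblock In {\em Proceedings of CONCUR}, 1993.

\bibitem{CzerwinskiHofLas11}
W.~Czerwi\'nski, P.~Hofman, and S.~Lasota.
\newblock Decidability of branching bisimulation on normed commutative context-free processes.
\newblock In {\em Proceedings of CONCUR}, 2011.

\bibitem{DannertGraNaaTan19}
K.~M. Dannert, E.~Gr\"adel, M.~Naaf, and V.~Tannen.
\newblock Generalized absorptive polynomials and provenance semantics for fixed-point logic.
\newblock arXiv preprint, 2019.

\bibitem{deJonghPar77}
D.~H.~J. de~Jongh and R.~Parikh.
\newblock Well-partial orderings and hierarchies.
\newblock {\em Indagationes Mathematicae}, 39:195--207, 1977.

\bibitem{Esparza97}
J.~Esparza.
\newblock Petri nets, commutative context-free grammars, and basic parallel processes.
\newblock {\em Fundamenta Informaticae}, 31(1):13--25, 1997.

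\bibitem{HarwoodMolSet06}
W.~Harwood, F.~Moller, and A.~Setzer.
\newblock Weak bisimulation approximants.
\newblock In {\em Proceedings of CSL}, 2006.

\bibitem{Hirshfeld96}
Y.~Hirshfeld.
\newblock Bisimulation trees and the decidability of weak bisimulations.
\newblock {\em Electronic Notes in Theoretical Computer Science}, 5, 1996.

\bibitem{HofmanTot12}
P.~Hofman and P.~Totzke.
\newblock Approximating weak bisimilarity of basic parallel processes.
\newblock In {\em Proceedings of EXPRESS/SOS}, 2012. arXiv:1208.2751.

\bibitem{JancarSrb08}
P.~Jan\v{c}ar and J.~Srba.
\newblock Undecidability of bisimilarity by Defender's forcing.
\newblock {\em Journal of the ACM}, 55(1), 2008.

\bibitem{Milner89}
R.~Milner.
\newblock {\em Communication and Concurrency}.
\newblock Prentice Hall, 1989.

\bibitem{Pous07}
D.~Pous.
\newblock New up-to techniques for weak bisimulation.
\newblock {\em Theoretical Computer Science}, 380:164--180, 2007.

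\bibitem{Stribrna98}
J.~St\v{r}\'ibrn\'a.
\newblock {\em Decidability and Complexity of Equivalences for Simple Process Algebras}.
\newblock PhD thesis, University of Edinburgh, 1998.

\end{thebibliography}

\end{document}
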